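# Local uniformization of Abhyankar places by counting lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Knaf and Kuhlmann that an Abhyankar place of a function field $F|K$ with separable residue field extension admits smooth local uniformization, with monomialization of finitely many given elements. The characteristic, the ground field and the rank are arbitrary. The Generalized Stability Theorem is replaced by a count of the lattice points in a cube. The same count also yields the version over regular local base rings of dimension at most two.

## 1. Introduction and main results

Zariski [Z] showed that in characteristic $0$ every place of a function field is centered at a regular point of some model. Knaf and Kuhlmann [KK] proved this in all characteristics for Abhyankar places with separable residue field extension. The difficulty of their proof lies in Kuhlmann's Generalized Stability Theorem, on which Temkin's treatment [Tm, §5] also depends. That theorem is proved in [Ku] by a reduction to extensions of degree $p$ and a study of their normal forms. It is proved in [DHLY, Appendix A] with the stable completions of Hrushovski and Loeser.

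Two approaches avoid the stability theorem. Teissier [Te] uses deformations of toric varieties, for algebraically closed residue fields. Cutkosky [C] runs Zariski's algorithm in completions and obtains a regular center without any separability hypothesis. General resolution theorems in positive characteristic have also been announced recently (see [W]); we make no use of them.

In this paper we prove the theorem of Knaf and Kuhlmann from textbook facts on extensions of valuations and on étale algebras. We need no completions, no higher ramification theory, no induction on rank or dimension, and no case distinction by characteristic.

We first fix the terminology. Let $P$ be a place of a finitely generated field extension $F|K$, with associated valuation $v$. For a subfield $E\subseteq F$ we write $\mathcal O_E$, $vE$ and $EP$ for the valuation ring, the value group and the residue field. The residue of $a$ is $aP$. Put
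$$\rho=\dim_{\mathbb Q}\,(vF/vK)\otimes\mathbb Q,\qquad \tau=\operatorname{trdeg}FP|KP .$$
Then $P$ is an **Abhyankar place** if $\rho+\tau=\operatorname{trdeg}F|K$. For a subring $A\subseteq\mathcal O_F$, let $A_P$ be its localization at the center $\{a\in A\mid va>0\}$. An **$A$-monomial** in $a_1,\dots,a_r$ is a unit of $A$ times a product of non-negative powers of the $a_i$. As $0$ is not a monomial, we omit it from the sets $Z$ below.

The main result is [KK, Theorem 1.1].

**Theorem 1.1.** *Let $P$ be an Abhyankar place of $F|K$ which is trivial on $K$, with $FP|K$ separable. For every finite set $Z\subset\mathcal O_F\setminus\{0\}$ there is a $K$-variety $X$ with function field $F$ on which $P$ has a smooth center $\xi$, such that $\dim\mathcal O_{X,\xi}=\rho$ and all elements of $Z$ are $\mathcal O_{X,\xi}$-monomials in one regular system of parameters. In particular, $Z\subset\mathcal O_{X,\xi}$.*

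We keep the outline of [KK]: uniformize a rational subfield $E$ by monomial substitutions, and ascend to $F$ by an étale extension. The hard point is to show that $F|E$ has no defect, and our contribution is the proof of this in Proposition 3.1. The least value of an element of $F$, taken over all extensions of $v|_E$, can be read off from its characteristic polynomial. For elements of bounded degree this value therefore lies in a cube. Comparing the dimension of the space of these elements with the number of lattice points in the cube gives $[F:E]\le\sum e_if_i$.

The ingredients of this argument have precedents. The least value is the spectral norm of [BGR], where the Grauert–Remmert stability theorem is proved. Comparing a space of functions with its reduction is classical in the theory of constant reductions; see [GMP]. Computing dimensions by counting values is the basic device of the theory of Newton–Okounkov bodies [KaK], [LM].

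The proof of Theorem 1.1 is complete at the end of Section 5. In Section 6 we extend the count to obtain also the relative version [KK, Theorem 1.2]. The term "defectless" is recalled in Section 2.

**Theorem 1.2.** *Let $P$ be an Abhyankar place of $F|K$, non-trivial on $K$, such that $(K,P)$ is defectless, $FP|KP$ is separable and $vF/vK$ is torsion-free. Let $(R,M)$ be a regular local ring with fraction field $K$, dominated by $\mathcal O_K$. Assume that $\dim R\le2$, and that $R$ is Nagata if $\dim R=2$.*

*Then for every finite set $Z\subset\mathcal O_F\setminus\{0\}$ there is an integral affine $R$-scheme $X$ of finite type with function field $F$ on which $P$ has a regular center $\xi$, such that all elements of $Z$ are $\mathcal O_{X,\xi}$-monomials in one regular system of parameters, and*
$$\dim\mathcal O_{X,\xi}=\rho+\dim R-\operatorname{trdeg}KP|(R/M).$$

This dimension differs from the one stated in the 2003 preprint of [KK] in one case: $\dim R=2$, $\mathcal O_K$ is a discrete valuation ring, and $KP$ is algebraic over $R/M$. The preprint has $\rho+1$ there, but the dimension formula forces at least $\rho+2$. Our formula agrees with the one in [KK2, Theorem 1.4].

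## 2. Extensions of valuations

We use three standard facts; see [EP, Chapter 3] and [En, §17].

**(V1)** Suppose that $vx_1,\dots,vx_\rho$ are rationally independent over $vK$, and that $y_1P,\dots,y_\tau P$ are algebraically independent over $KP$. Then the value of a polynomial in $x,y$ over $K$ is the least of the values of its terms. Hence the $x_i,y_j$ are algebraically independent, and $K(x,y)$ has value group $vK\oplus\bigoplus\mathbb Z\,vx_i$ and residue field $KP(y_1P,\dots,y_\tau P)$.

Now let $(F|E,P)$ be any finite extension of valued fields, of degree $d$. Let $v=v_1,\dots,v_g$ be the extensions of $v|_E$ to $F$, all taking values in $vE\otimes\mathbb Q$, and let $P=P_1,\dots,P_g$ be their places. Put $e_i=(v_iF:vE)$ and $f_i=[FP_i:EP]$.

**(V2)** If $E^h$ is the henselization of $E$, then $F\otimes_EE^h\cong\prod_iF_i$, where $F_i$ is the henselization of $(F,v_i)$. The degrees $d_i=[F_i:E^h]$ satisfy $d_i\ge e_if_i$, so that
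$$d=\sum_i d_i\ \ge\ \sum_i e_if_i. \tag{1}$$

**(V3)** The integral closure $D$ of $\mathcal O_E$ in $F$ is the intersection of the valuation rings of the $v_i$. We have $\mathcal O_F=D_P$, and the residue map $D\to\prod_iFP_i$ is onto.

The extension $F|E$ is **defectless** if equality holds in (1), that is, if $d_i=e_if_i$ for all $i$. A valued field is defectless if all its finite extensions are.

For $a\in F$ put
$$w(a)=\min_i v_ia ,$$
and let $\chi_a=T^d+c_1T^{d-1}+\dots+c_d\in E[T]$ be the characteristic polynomial of multiplication by $a$ on $F$.

**Lemma 2.1.** *We have $\chi_a=\prod_i\chi_{a,i}$, where $\chi_{a,i}\in E^h[T]$ is monic of degree $d_i$, vanishes at $a\in F_i$, and has only roots of value $v_ia$. Moreover,*
$$w(a)=\min_{1\le j\le d}\ \frac{vc_j}{j}. \tag{2}$$

*Proof.* Let $\chi_{a,i}$ be the characteristic polynomial of $a$ for $F_i|E^h$. It is a power of the minimal polynomial, and conjugates over a henselian field have the same value. With (V2) this gives the first assertion.

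Thus $w(a)$ is the least value of a root of $\chi_a$, and so $vc_j\ge j\,w(a)$ for all $j$. Let $j$ be the number of roots of value $w(a)$, counted with multiplicity. Their product is the only term of least value in the $j$-th elementary symmetric function of the roots. For this $j$ we get $vc_j=j\,w(a)$. $\square$

**Lemma 2.2.** *Let $P$ be an Abhyankar place of $F|K$ with $vF/vK$ torsion-free and $FP|KP$ separable. Then there are $x,y$ as in (V1) such that, for $E=K(x,y)$, the extension $F|E$ is finite, $vF=vE$, and $FP|EP$ is separable.*

*Proof.* For any $x_1,\dots,x_\rho,y_1,\dots,y_\tau$ as in (V1), the extension $F|K(x,y)$ is finite. By (V1) and (1), $vF/vK$ and $FP|KP$ are therefore finitely generated. So we may choose the $vx_i$ to give a basis of $vF/vK$, and the $y_jP$ to form a separating transcendence basis of $FP|KP$. $\square$

## 3. Absence of defect

**Proposition 3.1.** *Let $E=k(x_1,\dots,x_n)$, where $v$ is trivial on $k$ and $vx_1,\dots,vx_n$ are rationally independent. Then every finite extension $F|E$ is defectless.*

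*Proof.* Use the basis $vx_1,\dots,vx_n$ to identify the group $vE\otimes\mathbb Q$ with $\mathbb Q^n$. Then $v_iF$ contains $vE=\mathbb Z^n$ with index $e_i$, and $EP=k$. The value of a nonzero polynomial in $k[x]$ is the exponent vector of one of its terms.

Represent multiplication by elements of $F$ by matrices over $E$, with respect to a fixed basis. Clearing denominators, we find a basis $b_1,\dots,b_d$ of $F|E$ whose matrices have entries in $k[x]$, say of degree at most $s$ in each variable. For $m\ge1$ let
$$V_m=\text{the $k$-span of all }x^\alpha b_l,\qquad \alpha\in\{0,\dots,m-1\}^n,\quad 1\le l\le d .$$
Then $\dim_kV_m=d\,m^n$.

Let $0\ne a\in V_m$. The entries of its matrix are polynomials of degree less than $m+s$ in each variable. So the coefficient $c_j$ of $\chi_a$ is a polynomial of degree less than $j(m+s)$ in each variable. By (2), $w(a)$ lies in the cube
$$Q=[0,m+s)^n\subset\mathbb Q^n .$$
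It also lies in one of the groups $v_iF$, and $Q$ contains exactly $e_i(m+s)^n$ points of $v_iF$.

Hence $w$ takes finitely many values on $V_m$, and the $k$-subspaces $\{a\in V_m\mid w(a)\ge\gamma\}$ form a finite filtration. By the definition of $w$, its quotient at $\gamma$ embeds in
$$\bigoplus_{i=1}^g\ \{a\in F\mid v_ia\ge\gamma\}\big/\{a\in F\mid v_ia>\gamma\}. \tag{3}$$
The $i$-th summand has dimension $f_i$ if $\gamma\in v_iF$, and is zero otherwise. Summing over $\gamma\in Q$ gives
$$d\,m^n\ \le\ (m+s)^n\sum_ie_if_i . \tag{4}$$
Letting $m\to\infty$, we obtain $d\le\sum e_if_i$. $\square$

A standard choice of generator turns the absence of defect into an étale equation.

**Lemma 3.2.** *Let $F|E$ be finite and defectless, with $vF=vE$ and $FP|EP$ separable. Then $F=E(z)$ for some $z\in D$ with $v\chi_z'(z)=0$.*

*Proof.* By (V3) there is $z\in D$ such that $zP$ is a nonzero primitive element of $FP|EP$, and $zP_i=0$ for $i>1$. By Lemma 2.1 all $\chi_{z,i}$ have coefficients of non-negative value, and for $i>1$ they reduce to $T^{d_i}$. The reduction $\varphi$ of $\chi_{z,1}$ vanishes at $zP$ and has degree $d_1=e_1f_1=f_1$. It is therefore the minimal polynomial of $zP$, which is separable.

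So $\chi_z$ reduces to $\varphi\cdot T^{d-d_1}$, of which $zP$ is a simple root. This means that $v\chi_z'(z)=0$. In particular $z$ is a simple root of $\chi_z$. As $\chi_z$ is a power of the minimal polynomial of $z$ over $E$, the two coincide and $F=E(z)$. $\square$

## 4. Monomials in rational function fields

Let $G\subseteq E^\times$ be a finitely generated subgroup on which $v$ is injective, so that $G$ is free abelian. Call a basis of $G$ **positive** if all its members have positive value. The next lemma goes back to Zariski's use of Perron's algorithm [Z]; see also [El]. The termination argument is of the kind used to principalize monomial ideals, cf. [G].

**Lemma 4.1.** *Given finitely many elements of $G$ of non-negative value, there is a positive basis in which all of them have non-negative exponents.*

*Proof.* Inverting some members of any basis gives a positive basis $x_1,\dots,x_n$. If $vx_i>vx_j$, then replacing $x_i$ by $x_i/x_j$ gives another positive basis. In an exponent vector $\alpha$, this move replaces $\alpha_j$ by $\alpha_i+\alpha_j$ and changes nothing else. Non-negative vectors stay non-negative, so we may treat the given elements one at a time.

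Suppose that $\alpha$ has entries of both signs. Take a largest entry $\alpha_i$ and a smallest entry $\alpha_j$. Since $vx_i\ne vx_j$, there is a move replacing one of these two entries by $\alpha_i+\alpha_j$, which lies strictly between them. Either $\max\alpha-\min\alpha$ drops, or it is unchanged and the number of entries equal to $\max\alpha$ or $\min\alpha$ drops. So after finitely many moves no two entries have opposite signs. As $vx^\alpha\ge0$, they are then all non-negative. $\square$

**Lemma 4.2.** *Let $E=k(x_1,\dots,x_n)$ be as in Proposition 3.1, let $G$ be generated by the $x_i$, and let $C\subset\mathcal O_E\setminus\{0\}$ be finite. Then $G$ has a positive basis $x'$ such that all elements of $C$ are $A$-monomials in $x'$, where $A=k[x']_P=k[x']_{(x')}$.*

*Proof.* Write $c\in C$ as a quotient of two polynomials, and factor out of each its term of least value:
$$c=\lambda\,\mu\ \frac{1+\sum_j\lambda_j\mu_j}{1+\sum_j\lambda_j'\mu_j'} . \tag{5}$$
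Here $\lambda,\lambda_j,\lambda_j'\in k^\times$ and $\mu,\mu_j,\mu_j'\in G$, with $v\mu_j>0$, $v\mu_j'>0$ and $v\mu=vc\ge0$. Apply Lemma 4.1 to all $\mu,\mu_j,\mu_j'$ that occur. The numerator and denominator in (5) then lie in $k[x']$ and have value $0$, so they are units of $A$. $\square$

## 5. Passage to the function field

Recall that if $\chi\in A[T]$ is monic, then $A[T]/(\chi)$ is étale over $A$ wherever $\chi'$ is invertible. Recall also that a local-étale extension of a regular local ring is regular, with the same regular system of parameters; see [Ray].

**Lemma 5.1.** *Let $F|E$ and $z$ be as in Lemma 3.2, and let $Z\subset\mathcal O_F\setminus\{0\}$ be finite. There is a finite set $C\subset\mathcal O_E\setminus\{0\}$ with the following property.*

*Let $A$ be a regular local ring with fraction field $E$, dominated by $\mathcal O_E$. Suppose that all elements of $C$ are $A$-monomials in a regular system of parameters. Then $B=A[z]_P$ has fraction field $F$ and is local-étale over $A$, and all elements of $Z$ are $B$-monomials in the same parameters.*

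*Proof.* Since $vF=vE$ and $\mathcal O_F=D_P$, each $\zeta\in Z$ can be written as
$$\zeta=c_\zeta\,a_\zeta/b_\zeta,\qquad c_\zeta\in\mathcal O_E,\quad a_\zeta,b_\zeta\in D,\quad va_\zeta=vb_\zeta=0 .$$
Let $C$ consist of the $c_\zeta$ and the nonzero coefficients of $\chi_z$ and of all $\chi_{a_\zeta}$, $\chi_{b_\zeta}$. These coefficients lie in $\mathcal O_E$ by (2).

Given $A$, we have $A[z]\cong A[T]/(\chi_z)$, and $\chi_z'(z)$ is a unit of $B$. So $B$ is local-étale over $A$. Hence it is regular, and thus integrally closed in its fraction field $E(z)=F$. The elements $a_\zeta,b_\zeta$ are integral over $A$, so they lie in $B$. Having value $0$, they are units of $B$. Thus $\zeta$ is a unit times the monomial $c_\zeta$. $\square$

**Proof of Theorem 1.1.** Choose $E=K(x,y)$ by Lemma 2.2. By (V1), $v$ is trivial on $k=K(y)$, so $F|E$ is defectless by Proposition 3.1. Take $z$ from Lemma 3.2, then $C$ from Lemma 5.1, and then $x'$ and $A$ from Lemma 4.2.

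The ring $A=k[x']_{(x')}$ is a localization of the polynomial ring $K[x',y]$. It has fraction field $E$ and regular parameters $x_1',\dots,x_\rho'$. Put
$$X=\operatorname{Spec}K[x',y,z].$$
The local ring of $X$ at the center $\xi$ of $P$ is $B=A[z]_P$. By Lemma 5.1 it is local-étale over $A$. So $\xi$ is a smooth point, $\dim B=\rho$, and all elements of $Z$ are $B$-monomials in the regular parameters $x_1',\dots,x_\rho'$. $\square$

## 6. Places that are non-trivial on the ground field

For Theorem 1.2 we need relative forms of Proposition 3.1 and Lemma 4.2. We use the dimension formula [M, Theorem 15.6] and three further classical results.

**(C1)** Every valued field has an extension $K'$, with the same value group and residue field, in which every chain of cosets of $\mathcal O_{K'}$-submodules has a common point. Any maximal immediate extension will do (Krull, Kaplansky; see [Ka] and [FS, Chapter II]).

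**(C2)** An algebraically closed, non-trivially valued field is existentially closed in every valued extension field (Robinson [Ro]).

**(C3)** Let $R$ be a two-dimensional regular local Nagata ring and $0\ne h\in R$. After finitely many blow-ups in closed points, starting from $\operatorname{Spec}R$, the divisor of $h$ is supported on a strict normal crossings divisor (embedded resolution of curves; see [St]).

The following proposition is the Generalized Stability Theorem of [Ku] for rational function fields. Our proof shares with [Ku] and [DHLY] the reduction to an algebraically closed ground field. The model theory of such fields is also the setting of [DHLY].

**Proposition 6.1.** *If $K$ is defectless and $x,y$ are as in (V1), then every finite extension $F$ of $E=K(x,y)$ is defectless.*

*Proof.* In Steps 1–3 we assume that there are no $y_j$, and write $E=K(x_1,\dots,x_n)$. Define $V_m$, $s$ and $Q$ as in Proposition 3.1, with $K$ in place of $k$. Call a basis $(u_l)$ of $V_m$ **orthogonal** if
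$$w\Big(\sum_l\lambda_lu_l\Big)=\min_l\,\big(v\lambda_l+w(u_l)\big)\quad\text{for all }\lambda_l\in K .$$

*Step 1: If $V_m$ has an orthogonal basis, then (4) holds.* We now have $vE\otimes\mathbb Q=(vK\otimes\mathbb Q)\oplus\mathbb Q^n$. As before, (2) shows that the $\mathbb Q^n$-component of each $w(u_l)$ lies in $Q$. Exactly $e_i(m+s)^n$ classes in $v_iF/vK$ have their $\mathbb Q^n$-component in $Q$.

Scale the $u_l$ so that values congruent modulo $vK$ are equal. By orthogonality, the $u_l$ with $w(u_l)=\gamma$ have $KP$-linearly independent images in (3). Summing over the classes of $\gamma$ gives (4).

*Step 2: The case of algebraically closed $K$.* By Proposition 3.1 we may assume that $v$ is non-trivial on $K$. By Step 1 it suffices to find an orthogonal basis of each $V_m$.

Take $K'$ as in (C1), and value $E'=K'(x)$ as in (V1). The ring $F'=F\otimes_EE'$ is a localization of the domain $F\otimes_KK'$ and is finite over $E'$, so it is a field. Consider the function $w$ of $F'|E'$ on $V'=V_m\otimes_KK'$. By (2) it extends our $w$ on $V_m$, and
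$$w(a)=\min_{j,\alpha}\ \frac{v\,p_{j\alpha}(a)+vx^\alpha}{j}. \tag{6}$$
Here $p_{j\alpha}(a)$ is the coefficient of $x^\alpha$ in $c_j$. The $p_{j\alpha}$ are finitely many polynomials over $K$ in the coordinates of $a$ with respect to the basis $(x^\alpha b_l)$.

We first build an orthogonal basis of $V'$ inductively. Let $U\subset V'$ be a subspace with an orthogonal basis, and let $a\in V'\setminus U$. The sets
$$\{b'\in U\mid w(a-b')\ge w(a-b)\}=\{b'\in U\mid w(b'-b)\ge w(a-b)\},\qquad b\in U,$$
form a chain. In orthogonal coordinates each is a product of cosets of $\mathcal O_{K'}$-submodules. By (C1) they have a common point $b_0$. Then $u=a-b_0$ satisfies $w(u+b)\le w(u)$, and hence $w(u+b)=\min(w(u),w(b))$, for all $b\in U$. So $u$ extends the orthogonal basis.

Let $(u_l')$ be an orthogonal basis of $V'$, and put $\gamma_l=w(u_l')$. By (C2) and $vK'=vK$, there are $u_l\in V_m$ such that
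$$v\det(u_l)=v\det(u_l')\qquad\text{and}\qquad v\,p_{j\alpha}(u_l)=v\,p_{j\alpha}(u_l')\ \text{ for all }j,\alpha,l .$$
They form a basis, and $w(u_l)=\gamma_l$ by (6).

Write $u_l=\sum_h\theta_{lh}u_h'$. Then $v\theta_{lh}\ge\gamma_l-\gamma_h$ and $v\det(\theta_{lh})=0$. By Cramer's rule, the entries of the inverse matrix satisfy the same inequalities. So for $a=\sum\lambda_lu_l=\sum\lambda_h'u_h'$ and every $l$ we get
$$v\lambda_l+\gamma_l\ \ge\ \min_h\,(v\lambda_h'+\gamma_h)=w(a).$$
Thus $(u_l)$ is orthogonal.

*Step 3: The case of defectless $K$.* Fix any extension of $v|_E$ to the algebraic closure of $F$. For a finite extension $N'|N$ of subfields, put $\operatorname{def}(N'|N)=[N'^h:N^h]/ef$, where $e$ and $f$ are its ramification index and inertia degree. This number is at least $1$ and is multiplicative in towers. We must show that $\operatorname{def}(F|E)=1$.

Let $\tilde K$ be the algebraic closure of $K$. By Step 2, $\operatorname{def}(F\tilde K|E\tilde K)=1$. Choose a finite extension $L|K$ so large that:

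- $[F^hL:E^hL]=[F^h\tilde K:E^h\tilde K]$;
- $FL$ contains elements representing all classes of $v(F\tilde K)/v(E\tilde K)$, and elements lifting a basis of the residue field extension of $F\tilde K|E\tilde K$.

Then $e$ and $f$ for $FL|EL$ are at least as large as for $F\tilde K|E\tilde K$, so $\operatorname{def}(FL|EL)=1$.

By (V1), $EL|E$ has the same $e$ and $f$ as $L|K$. Also $[E^hL:E^h]\le[K^hL:K^h]$. As $K$ is defectless, we get $\operatorname{def}(EL|E)=1$. Hence $\operatorname{def}(FL|E)=1$, and so $\operatorname{def}(F|E)=1$.

*Step 4: The general case.* Refine $v$ on $E=K(x,y)$ to the valuation
$$v'\Big(\sum\lambda_{\alpha\beta}x^\alpha y^\beta\Big)=\min_{\lambda_{\alpha\beta}\neq0}\ \big(v(\lambda_{\alpha\beta}x^\alpha),\,\beta\big),$$
with values in $vE\times\mathbb Z^\tau$ ordered lexicographically. It agrees with $v$ on $K$, and the $v'$-values of all $x_i,y_j$ are rationally independent over $v'K$. By Step 3, $F|E$ is defectless for $v'$.

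Now $v'$ is the composite of $v$ with a valuation $\bar v$ of $EP$. Its extensions to $F$ are the composites of the $v_i$ with the extensions $\bar v_{ij}$ of $\bar v$ to $FP_i$. Let $\bar e_{ij}$ and $\bar f_{ij}$ be the ramification index and inertia degree of $\bar v_{ij}$. Applying (1) to $FP_i|EP$, we get
$$d=\sum_{i,j}e_i\,\bar e_{ij}\bar f_{ij}\le\sum_ie_if_i .\qquad\square$$

The relative form of Lemma 4.2 is proved along the lines of [KK, §4].

**Lemma 6.2.** *Let $R$ be as in Theorem 1.2, let $E=K(x,y)$ be as in (V1), and let $C\subset\mathcal O_E\setminus\{0\}$ be finite. Then there is a regular local ring $A$ with fraction field $E$, essentially of finite type over $R$ and dominated by $\mathcal O_E$, such that all elements of $C$ are $A$-monomials in one regular system of parameters.*

*Proof.* Write the elements of $C$ as quotients of polynomials in $R[x,y]$, and let $h$ be the product of all their nonzero coefficients. If $\dim R=1$, put $R'=R$. Otherwise let $R'$ be the local ring at the center of $P$ on the scheme given by (C3). In both cases $h$ is an $R'$-monomial in regular parameters $t_1,\dots,t_r$, where $r\le2$. As $R'$ is factorial, so is each coefficient.

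Suppose that $r=2$ and that $vt_1,vt_2$ are rationally dependent. Quadratic transforms along $v$ then perform the Euclidean algorithm on these two values, until $vt_1=vt_2$. After one more transform, $t_2/t_1$ is a unit and $t_1$ is still a regular parameter. So in all cases we may assume that the coefficients are $R'$-monomials in $t_1,\dots,t_\delta$, where $\delta\le r$ and $vt_1,\dots,vt_\delta$ are rationally independent.

By (V1), $S=R'[y]_P$ is the localization of the polynomial ring $R'[y]$ at $(t_1,\dots,t_r)$. It is regular with parameters $t_1,\dots,t_r$. Let $G$ be the group generated by $t_1,\dots,t_\delta,x_1,\dots,x_\rho$. It has rank $\delta+\rho$, and $v$ is injective on it.

Collecting terms, we write each of our polynomials as a linear combination of distinct elements of $G$ with coefficients in $S^\times$. So every $c\in C$ has the form (5), with $\lambda,\lambda_j,\lambda_j'\in S^\times$. Apply Lemma 4.1 to all $\mu,\mu_j,\mu_j'$ and to $t_1,\dots,t_\delta$. We obtain a positive basis $x_1',\dots,x'_{\delta+\rho}$ such that all elements of $C$ are $A$-monomials in $x'$, where $A=S[x']_P$.

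The ideal $(x',t_{\delta+1},\dots,t_r)$ of $S[x']$ lies in the center of $P$ and contains the maximal ideal of $S$. Hence it equals the center, and $A$ has the same residue field as $S$. The dimension formula gives $\dim A=r+\rho$, which is the number of generators of this ideal. So they form a regular system of parameters of $A$. $\square$

**Proof of Theorem 1.2.** Choose $E$ by Lemma 2.2. By Proposition 6.1, $F|E$ is defectless. Take $z$, $C$ and $A$ from Lemmas 3.2, 5.1 and 6.2. Then $B=A[z]_P$ is regular, and all elements of $Z$ are $B$-monomials in a regular system of parameters. Moreover, $B=(B_0)_P$ for a finitely generated $R$-algebra $B_0\subseteq\mathcal O_F$. We take $X=\operatorname{Spec}B_0$.

Let $\kappa$ be the residue field of $B$. The dimension formula reads
$$\dim B=\dim R+\rho+\tau-\operatorname{trdeg}\kappa|(R/M).$$
This bounds $\operatorname{trdeg}\kappa|(R/M)$ independently of $Z$, so $FP$ has finite transcendence degree over $R/M$. We may therefore assume that $Z$ contains lifts of a transcendence basis of $FP|(R/M)$. Then $\operatorname{trdeg}\kappa|(R/M)=\tau+\operatorname{trdeg}KP|(R/M)$, which gives the stated dimension. $\square$
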